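\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\cost}{cost}

\title{The Exact Order of the Fluid Gap in Empty-Car Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the closed queueing network model of ridesharing of Braverman, Dai, Liu and Ying, in which $N$ cars serve demand proportional to $N$. A fluid linear program bounds the reward per car of every empty-car routing policy, and static policies are known to come within $O(N^{-1/2})$ of this bound. We determine the order of the gap between the bound and the best state-dependent policy. It is $e^{-\Theta(N)}$ when the fleet is ample, and $\Theta(1/N)$ when the fleet is fully used and no region needs to be fully served. In the remaining case the best static policy has gap $\Theta(N^{-1/2})$. State-dependent policies can do no better if the linearized fluid model has an unstable zero. Otherwise their gap is
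\[
\Theta\big((\log N/N)^{m/(2m-1)}+N^{-n/(2n-1)}\big),
\]
where the integers $m\le n$ are read off the same linearization. No nondegeneracy is assumed. The last formula uses a connectivity condition, which is automatic if all destination probabilities are positive or the linear program has a unique solution.
\end{abstract}

\section{Introduction}

A fleet of $N$ cars operates in $r$ regions. Requests reach region $i$ as a Poisson stream of rate $N\lambda_i>0$, and are lost unless a car is waiting there. A passenger picked up in $i$ rides to $j$ with probability $P_{ij}$ and pays $c_{ij}>0$. At each drop-off, the platform either keeps the car where it is or sends it empty to another region. The car then waits for its next passenger. Trips from $i$ to $j$, full or empty, take independent exponential times of mean $\tau_{ij}=1/\mu_{ij}$.

Braverman, Dai, Liu and Ying \cite[Theorem 2]{BDLY} proved that the value $U^*$ of a linear program exceeds the steady-state reward per car of every state-dependent routing policy. They also proved that the static policy $q$ given by the program attains $U^*$ as $N\to\infty$, provided that all $P_{ij}$ and all $q_{ii}$ are positive. They left open whether reacting to the state can outperform this policy in a finite system.

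We answer this question by finding the order of the gap $\Delta_N$ between $U^*$ and the best achievable reward. Two regions already show that the answer depends on the network. Suppose that cars are scarce, and that the fluid optimum serves all the demand of one region, called \emph{saturated}, and part of the demand of the other, called \emph{marginal}. Table~\ref{tab} gives the gaps, which are derived in Section~\ref{sec:ex}.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Direction of empty trips & Best static policy & Best policy\\
\midrule
saturated to marginal & $N^{-1/2}$ & $\log N/N$\\
marginal to saturated & $N^{-1/2}$ & $(\log N/N)^{2/3}$\\
\bottomrule
\end{tabular}
\caption{Order of the gap in two-region networks.}\label{tab}
\end{table}

The intuition is as follows. A saturated region needs a buffer of idle cars, and idle cars earn nothing. In the first network the platform refills the buffer at once by keeping more cars. In the second it must send cars from elsewhere. If a correction reaches a buffer through $l$ stages, it can move a fraction $T^l$ of the fleet into that buffer in a short time $T$. Rare bursts of demand remove a fraction $\sqrt{T\log N/N}$. The two balance at a buffer of size $(\log N/N)^{l/(2l-1)}$.

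Larger networks show two further effects. The logarithm disappears if the slowest corrections only trade one buffer against another. Also, the corrections may destabilize the flows on the roads, and then no policy beats $N^{-1/2}$.

\subsection{Related Literature}

The known rates for this model come from static policies. Banerjee, Freund and Lykouris \cite{BFL} gave the first guarantees for finite $N$, and Benjaafar and Shen \cite{BS} sharpened them. Elmachtoub and Shi \cite{ES} found the worst-case ratio between static and dynamic pricing, and extended it to redirection of supply. For a fixed number of regions, these results bound the loss by $O(N^{-1/2})$. Hosseini, Milner and Romero \cite{HMR} proposed a dynamic relocation rule that improves on the static one in numerical experiments. We know of no earlier result that gives the order of $\Delta_N$.

Faster rates are known for other controls. Banerjee, Kanoria and Qian \cite{BKQ} obtained exponentially small loss by dispatching in a closed network with instantaneous travel. Chen, Lei and Jasin \cite{CLJ} improved on static prices over a finite horizon with deterministic travel times. Xie, Gurvich and K\"u\c{c}\"ukyavuz \cite{XGK} proved logarithmic regret for admission control in overloaded loss networks. The first row of Table~\ref{tab} has a similar cause.

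Several ideas below have precedents. Stolyar and Wang \cite{SW} showed that feedback can exploit exponential lead times to make inventory costs grow more slowly than the square root of demand. Hong, Xie, Chen and Wang \cite{HXCW} showed for restless bandits that local instability can force a gap of order $N^{-1/2}$, while nondegenerate stable instances have exponentially small gaps. That unstable zeros limit the accuracy of regulation is classical in linear control \cite{KS}. The filtered inverse in our policy comes from internal model control \cite{MZ}. Our comparison argument rests on the monotonicity of closed Jackson networks \cite{SY}.

\subsection{Contributions}

\begin{itemize}
\item Theorem~\ref{thm:main} gives matching upper and lower bounds on $\Delta_N$, including the logarithmic factors. It covers every network with positive $P$ and every network with a unique fluid optimum. It does not need $q_{ii}>0$.
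\item Theorem~\ref{thm:static} gives the order of the gap of the best static policy when the fleet is fully used. Together, the theorems say exactly when feedback improves that order.
\item We exhibit networks with gap $(\log N/N)^{m/(2m-1)}$ for every $m\ge1$, one with gap $N^{-3/5}$, and one with gap $N^{-1/2}$.
\end{itemize}

Section~\ref{sec:model} states the results and Section~\ref{sec:ex} works out the examples. Section~\ref{sec:lin} presents the ingredients of the proofs, and Section~\ref{sec:con} lists open problems. The proofs are completed in the appendices.

\subsection{Notation}

The network $(r,\lambda,\mu,P,(c_{ij}))$ is fixed and $N$ is large. Constants $c,C>0$ depend only on the network and may change from line to line. We write $g\asymp h$ if $ch\le g\le Ch$. We use $|\cdot|$ for the max-norm and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. We put $x^\pm=\max(\pm x,0)$ and $\sigma_{jk}=\tau_{jk}1(j\ne k)$. Linear maps are extended to complex vectors where needed.

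\section{The Routing Problem and Its Fluid Bound}\label{sec:model}

Each car occupies a \emph{station}. There are $E_{ii}$ cars in the queue of region $i$, $F_{ij}$ cars on the full road $(i,j)$, and $E_{jk}$ cars on the empty road $(j,k)$, $j\ne k$. One car moves
\begin{itemize}
\item from $E_{ii}$ to $F_{ij}$ at rate $N\lambda_iP_{ij}1(E_{ii}>0)$,
\item from $F_{ij}$ to $E_{jk}$ at rate $\mu_{ij}F_{ij}Q_{jk}$, where $k=j$ is allowed,
\item from $E_{jk}$ to $E_{kk}$ at rate $\mu_{jk}E_{jk}$, for $j\neq k$.
\end{itemize}
The stochastic matrix $Q$ is the control. A policy is \emph{static} if $Q$ is constant, \emph{state-dependent} if $Q$ is a function of $(E,F)$, and \emph{general} if $Q$ is any predictable process.

Consider vectors $y=(e,f,x,a)$. Here $e$ and $f$ are masses of cars, $x_{jk}$ is the routing flow on the \emph{arc} $(j,k)$, and $a_i$ is the availability at $i$. The total mass of $y$ is $\sum_{i,j}(e_{ij}+f_{ij})$. Put $\Pi y=(e,f)$ and $D_j(y)=\sum_i\mu_{ij}f_{ij}$. The drift $Ay$ of $\Pi y$ has components
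\[
\dot f_{ij}=\lambda_iP_{ij}a_i-\mu_{ij}f_{ij},\qquad
\dot e_{jk}=x_{jk}-\mu_{jk}e_{jk}\ \ (j\ne k),\qquad
\dot e_{kk}=x_{kk}+\sum_{j\ne k}\mu_{jk}e_{jk}-\lambda_ka_k .
\]
Let $\Y$ be the polytope of all $y\ge0$ with total mass one, $a\le 1$, and
\begin{equation}\label{route}
\textstyle\sum_kx_{jk}=D_j(y),\qquad 1\le j\le r .
\end{equation}
With $U(y)=\sum_{i,j}\lambda_ia_iP_{ij}c_{ij}$, the fluid bound is
\begin{equation}\label{LP}
U^*=\max\{U(y):y\in\Y,\ Ay=0\}.
\end{equation}
This is the linear program of \cite[Section 2.2]{BDLY}, with the routing flows made explicit.

Under any policy, define $Y(t)\in\Y$ by $e=E/N$, $f=F/N$, $x_{jk}=Q_{jk}D_j$ and $a_i=1(E_{ii}>0)$. Then
\begin{equation}\label{dyn}
\Pi Y(t)=\Pi Y(0)+\int_0^tAY(v)\,dv+M(t),
\end{equation}
where $M$ is a martingale with jumps of size at most $1/N$ and jump intensity at most $CN$. The \emph{gap} of a state-dependent policy with a single recurrent class is $U^*-\E U(Y)$, computed in steady state. Let $\Delta_N$ be the infimum of these gaps, and $\Delta_N^{\rm stat}$ the infimum over static policies. General policies do no better.

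\begin{lemma}\label{lem:markov}
For every general policy and initial state, $\limsup_{t\to\infty}t^{-1}\int_0^t\E U(Y(v))\,dv\le U^*-\Delta_N$.
\end{lemma}

Let $\kappa$ be the least total mass of a vector $y\geq0$ that satisfies \eqref{route}, $Ay=0$ and $a=1$. This is the fleet needed to serve all demand, as in \cite{BDLY}.

Among the quantities $e_{jk}$, $f_{ij}$, $x_{jk}$, $a_i$ and $1-a_i$, consider those that vanish at every optimal solution of \eqref{LP}, and let $\nu(y)$ be their sum. By averaging, fix an optimal solution $y^*$ at which all the others are positive. Region $i$ is \emph{served} if $a_i^*>0$, \emph{saturated} if $a_i^*=1$, and \emph{marginal} if $0<a_i^*<1$. An arc or road is \emph{active} if its coordinate in $y^*$ is positive. The queues of the served regions are also called active.

Put $z_i=\lambda_ia_i^*$ and $q_{jk}=x^*_{jk}/D_j(y^*)$. Rows of $q$ with $D_j(y^*)=0$ are arbitrary. On the served regions, $Pq$ is a stochastic matrix with invariant measure $z$. We call $y^*$ \emph{connected} if this matrix is irreducible.

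\begin{lemma}\label{lem:LP}
(a) If $\kappa\ge1$, then $e^*_{ii}=0$ for all $i$. If $\kappa<1$, then $a^*=1$, every $e^*_{ii}$ is positive, and every arc $(j,k)$ with $D_j(y^*)>0$ is active.

(b) A state-dependent policy with gap $\delta$ satisfies $\E\nu(Y)\le C\delta$ in steady state.
\end{lemma}

\subsection{Main Results}

Three linear spaces describe perturbations of $y^*$.
\begin{itemize}
\item $H$ consists of the vectors $(e,f)$ of total mass zero that are supported on the active stations.
\item $V$ consists of the $y$ that satisfy \eqref{route} and $\Pi y\in H$, with $x$ supported on the active arcs and $a$ on the served regions.
\item $L$ consists of the $y\in V$ with $a_i=0$ for all saturated $i$ and, if $\kappa\ge1$, with $e_{ii}=0$ for all $i$.
\end{itemize}
Both $\Pi$ and $A$ map $V$ into $H$. The space $L$ is the direction space of the face $\{\nu=0\}$ of $\Y$. Thus $y^*+y\in\Y$ for all small $y\in L$, and
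\begin{equation}\label{face}
\dist(y-y^*,L)\le C\nu(y),\qquad y\in\Y .
\end{equation}

Assume $\kappa\geq1$. A \emph{weight} is a complex function on the active stations, extended by zero and viewed as a linear functional of $(e,f)$. Weights that differ by a constant on the active stations agree on $H$. Let $\phi_0,\dots,\phi_{l-1}$ be weights, with $\phi_0$ nonconstant on the active stations, and put $\phi_{-1}=0$. They form a \emph{chain of length $l$} with \emph{head} $\phi_0$ if one of the following holds for all $0\le j<l$:
\begin{align*}
\phi_j(A-s\Pi)&=\phi_{j-1}\Pi\quad\text{on }L &&\text{(a chain at $s\in\mathbb C$)},\\
\phi_j\Pi&=\phi_{j-1}A\quad\text{on }L &&\text{(a chain at $\infty$)}.
\end{align*}
These are the left Jordan chains of the pencil $s\Pi-A:L\to H$. The head of a chain at $\infty$ is constant on the active roads. We normalize that constant to zero, so that $\phi_0=\sum_iv_ie_{ii}$. The chain is \emph{positive} if $v\ge0$. Define
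\begin{align*}
m&=\text{the largest length of a positive chain at }\infty,\\
n&=\text{the largest length of a chain at $\infty$ or at a point of the imaginary axis}.
\end{align*}
An \emph{unstable zero} is a point $s$ with $\re s>0$ at which there is a chain.

\begin{theorem}\label{thm:main}
(a) If $\kappa<1$, then $e^{-CN}\le\Delta_N\le e^{-cN}$.

(b) If $\kappa\ge1$ and no region is saturated, then $\Delta_N\asymp 1/N$.

(c) If $\kappa\ge1$, some region is saturated, and there is an unstable zero, then $\Delta_N\asymp N^{-1/2}$.

(d) If $\kappa\ge1$, some region is saturated, there is no unstable zero, and $y^*$ is connected, then $1\le m\le n<\infty$ and
\begin{equation}\label{rate}
\Delta_N\asymp\Big(\frac{\log N}{N}\Big)^{m/(2m-1)}+N^{-n/(2n-1)} .
\end{equation}
\end{theorem}

The first term of \eqref{rate} dominates if $m=n$, and the second dominates if $m<n$.

\begin{remark}
Cases (a)--(d) cover every network with $P_{ij}>0$ for all $i,j$, since then $Pq$ is positive on the served regions. They also cover every network for which \eqref{LP} has a unique solution. In that case $A$ is injective on $L$. If $y^*$ is not connected, every vector in $AL$ has mass zero in each component, so $\dim L<\dim H$. Then every $s$ with $\re s>0$ is an unstable zero.
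\end{remark}

\begin{theorem}\label{thm:static}
Let $\kappa\ge1$. If no region is saturated, then $\Delta_N^{\rm stat}\asymp1/N$. Otherwise $\Delta_N^{\rm stat}\asymp N^{-1/2}$.
\end{theorem}

Thus feedback improves the rate by a power of $N$ in case (d), and by at most a constant factor in cases (b) and (c). The $O(N^{-1/2})$ bound in Theorem~\ref{thm:static} is of the known type \cite{BS,ES}. We include a short proof.

\subsection{Computing the Indices}

The next two lemmas assume $\kappa\ge1$. The first describes the chains at finite points.

\begin{lemma}\label{lem:head}
Let $\phi$ be a weight with values $v_k$ at the queues and $\alpha_{ij}$ on the full roads. Then $\phi(A-s\Pi)=0$ on $L$ if and only if there are numbers $\theta$ and $w_j$ such that $\phi=w_j$ on every active empty road leaving $j$, and
\begin{equation}\label{head}
(1+s\tau_{ij})\alpha_{ij}=w_j+\theta\tau_{ij},\qquad
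(1+s\sigma_{jk})w_j=v_k+\theta\sigma_{jk},\qquad
v_i=\sum_jP_{ij}\alpha_{ij}.
\end{equation}
These equations range over the active full roads, the active arcs and the marginal regions, respectively. Adding a constant $b$ to $\phi$ adds $sb$ to $\theta$.
\end{lemma}

For the chains at $\infty$, consider real sequences
\begin{equation}\label{steer}
b_1,\dots,b_l\in L,\qquad \Pi b_l=0,\qquad \Pi b_{j-1}=Ab_j\quad(2\le j\le l).
\end{equation}
Let $\St_l$ be the space formed by the active queue coordinates of $Ab_1$ over all such sequences. These are the directions in which the queues can be steered in $l$ stages. The spaces $\St_l$ increase with $l$.

\begin{lemma}\label{lem:steer}
A nonzero real weight $\sum_iv_ie_{ii}$ heads a chain of length $l+1$ at $\infty$ if and only if $v\perp\St_l$. Hence $m$ is the least $l$ for which $\St_l$ contains a strictly positive vector. The longest chain at $\infty$ has length equal to the least $l$ for which $\St_l$ is the whole space.
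\end{lemma}

If $b\in L$ and $\Pi b=0$, the queue coordinates of $Ab$ are $x_{kk}-\lambda_ka_k$, and $x$ has zero row sums. So $\St_1$ is spanned by the unit vectors of the marginal regions and of the regions $k$ with $D_k(y^*)>0$ and $0<q_{kk}<1$.

\section{A Study of Examples}\label{sec:ex}

In this section $\kappa\geq 1$ and all arcs $(j,j)$ are active, so $w=v$ in \eqref{head}. We test for chains at points $s$ with $\re s\ge0$. When $s\ne0$ we may normalize $\theta=0$.

\subsection{Two Regions}

Let the active arcs be $(1,1)$, $(1,2)$ and $(2,2)$, with one region saturated and the other marginal. Then $y^*$ is connected, and $(1+s\tau_{12})v_1=v_2+\theta\tau_{12}$.

Suppose that region 2 is marginal. For $s\ne0$ we have $|v_1|\le|v_2|$ and $v_2=\sum_jP_{2j}v_j/(1+s\tau_{2j})$, so $v=0$. For $s=0$, \eqref{head} gives $\theta(P_{21}\tau_{12}+\sum_jP_{2j}\tau_{2j})=0$, so $\phi$ is constant. Since $\St_1$ is the whole space, $m=n=1$ and $\Delta_N\asymp\log N/N$. After relabeling, this covers throughput maximization in the example of \cite[Figure 1]{BDLY}.

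Suppose instead that region 1 is marginal and $P_{11}>0$. Now \eqref{head} gives $sv_1=\theta$, and so $\phi$ is constant. The space $\St_1$ contains only vectors that vanish at region 2. Take $b_2$ with $x_{12}=1$, $x_{11}=-1$ and $\lambda_1a_1=-1$. Then $\Pi b_1$ has $e_{12}=1$ and $f_{1j}=-P_{1j}$, and the drift of queue 2 in $Ab_1$ is $\mu_{12}P_{11}>0$. Thus $m=n=2$ and $\Delta_N\asymp(\log N/N)^{2/3}$.

\subsection{Larger Networks}

We first show how to prescribe $y^*$. Take a positive matrix $P$, travel times $\tau$, and flows $x\ge0$ with column sums $z>0$ and row sums $zP$. Suppose that some numbers $h_j$ satisfy $h_k-h_j\le\sigma_{jk}$, with equality exactly when $x_{jk}>0$. Scale the flows so that the mass on the roads is one. Choose a set $\mathcal M$ of regions, and put $\lambda_i=2z_i$ on $\mathcal M$ and $\lambda_i=z_i$ elsewhere. Let every ride from $i$ pay $\sum_jP_{ij}(\tau_{ij}+h_i-h_j)+1(i\notin\mathcal M)>0$. Then every feasible $y$ has
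\[
U(y)=1-\sum_ie_{ii}-\sum_{j,k}x_{jk}(\sigma_{jk}+h_j-h_k)+\sum_{i\notin\mathcal M}\lambda_ia_i .
\]
Hence $\kappa\geq1$, the chosen flows can serve as $y^*$, and $\mathcal M$ is the set of marginal regions.

In the next two examples the regions are consecutive integers. The arcs used are $(j,j)$ and those from $j$ to a neighbor farther from $0$. Each carries the same flow, and every row of $P$ is proportional to the vector of row sums of $x$. We take $\tau=1$ on the arcs used between distinct regions, $\tau=r+1$ for all other pairs, and $h_j=|j|$.

\paragraph{Every $m$ occurs.} Take the regions $-m,\dots,m-1$ with $m\geq2$, and $\mathcal M=\{o\}$ with $o=-m$. For $s\neq0$ we have $v_j=(1+s)^{|j|-m}v_o$, and the equation at $o$ forces $v=0$. For $s=0$ we have $v_j=v_o+\theta(m-|j|)$, and that equation forces $\theta=0$. So there is no chain in the closed right half-plane.

The space $\St_1$ consists of the vectors that vanish at region $m-1$. In \eqref{steer}, the queue coordinates of $Ab_j$ vanish for $j\ge2$. By induction on $t\le\min(l,m)-1$, the vector $\Pi b_{l-t}$ is supported on the empty roads within distance $t$ of region $0$. Indeed, if this holds for $t$ and $l-t\geq 2$, then regions farther out receive no inflow. So $a_o=0$ and $x_{kk}=0$ for $|k|>t$, and those regions send out no flow. Therefore $\St_l=\St_1$ for $l<m$.

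For $l=m$, start from $x_{0,1}=1=-x_{0,-1}$. At each later stage, cancel the inflow to each queue by diverting the same flow outward. Then $\Pi b_{m-t}$ has mass one on the road $(t-1,t)$, and queue $m-1$ has drift one in $Ab_1$. Hence $n=m$ and $\Delta_N\asymp(\log N/N)^{m/(2m-1)}$.

\paragraph{An unstable zero.} Take the regions $0,1,2$ and $\mathcal M=\{0\}$. There is a chain at $s>0$ if
\[
\chi(s)=1-\sum_jP_{0j}\frac{(1+s)^j}{1+s\tau_{0j}}
\]
vanishes. We have $\chi(0)=0$, $\chi'(0)=\sum_jP_{0j}(\tau_{0j}-j)>0$, and $\chi(s)\to-\infty$ as $s\to\infty$. So such a zero exists and $\Delta_N\asymp N^{-1/2}$.

\paragraph{A rate without a logarithm.} Take five regions and all $\tau_{ij}=1$. Rows 1, 4 and 5 of $P$ equal $\pi=(4,1,1,1,1)/8$, and rows 2 and 3 equal $\pi\pm(0,0,0,1,-1)/16$. Before scaling, let $x_{11}=2$, $x_{12}=x_{13}=1$, and $x_{jj}=1$ for $j\ge2$. Take $h=(0,1,1,\frac12,\frac12)$ and $\mathcal M=\{1,2,3\}$.

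Equations \eqref{head} read $(1+s)v_1=v_2+\theta=v_3+\theta$ and $(1+s)v_i=\theta+\sum_jP_{ij}v_j$ for $i\le3$. They give successively $v_4=v_5$, $v_1=v_2$, $\theta=sv_1$ and $v_4=v_1$. So there is no chain in the closed right half-plane.

Here $\St_1=\{\xi:\xi_4=\xi_5=0\}$. In \eqref{steer} with $l=2$, the vector $b_2$ has $a_2=a_3=0$ and arbitrary $a_1$, so $\St_2=\{\xi:\xi_4=\xi_5\}$. For $l=3$, take $x_{12}=1=-x_{13}$ in $b_3$ and $\lambda_2a_2=1=-\lambda_3a_3$ in $b_2$. This gives $\xi_4=-\xi_5=1/8$. Hence $m=2$, $n=3$ and $\Delta_N\asymp N^{-3/5}$.

\section{The Linearized Fluid Model}\label{sec:lin}

This section states the three propositions behind Theorem~\ref{thm:main}. We use Freedman's inequality in continuous time \cite{Fr,vdG}. It says that a real martingale $Z$ with $Z(0)=0$, jumps at most $b$ and predictable quadratic variation at most $v$ satisfies $\Prob(\sup|Z|\ge x)\le2\exp(-x^2/(2v+2bx))$. Integrating this bound shows that, under any policy and for $p\ge2$,
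\begin{equation}\label{mom}
\Big\|\sup_t\Big|\int_0^th\,dM\Big|\Big\|_p\le C\sqrt{\frac pN\int g^2}+C\,\frac pN\,\sup g
\end{equation}
whenever $h$ is predictable and $|h|\le g$ for a deterministic function $g$.

A policy with a small gap keeps $Y$ close to $y^*+L$. A chain identifies a component of the noise that cannot be cancelled there. This gives the lower bounds, which are proved in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:lower}
Suppose that $\kappa\ge1$ and some region is saturated.

(a) If there is an unstable zero, then $\Delta_N\ge cN^{-1/2}$.

(b) If $y^*$ is connected and there is a chain of length $l$ at $\infty$ or on the imaginary axis, then $\Delta_N\ge cN^{-l/(2l-1)}$.

(c) If there is a positive chain of length $l$, then $\Delta_N\ge c(\log N/N)^{l/(2l-1)}$.
\end{proposition}

\subsection{Plans and Their Implementation}

Assume now that $y^*$ is connected. We start all cars at active stations and use only active arcs, so $M(t)\in H$. The controller can compute $M$ from \eqref{dyn}. A \emph{plan} is a causal rule that turns $M$ into processes $y(t)\in V$ and $\rho(t)\in H$ with
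\begin{equation}\label{plan}
\Pi y(t)=\int_0^t\big(Ay(v)+\rho(v)\big)\,dv+M(t).
\end{equation}
Think of $y^*+y(t)$ as a target trajectory and of $\rho$ as an error in its dynamics. The target may violate sign constraints. It may also reject passengers while cars wait, which the real system cannot do.

\begin{lemma}\label{lem:drop}
There is $d_0>0$ with the following property. Under any policy that uses only active arcs and has $Q\ge q/2$, we have $\Prob(D_j(Y(t))<d_0)\le Ce^{-cN}$ whenever $t\ge1$ and $D_j(y^*)>0$.
\end{lemma}

Put $u_{jk}(y)=x_{jk}-q_{jk}D_j(y)$. Fix $\epsilon_0>0$ so small that, for $y\in V$ with $|y|\le\epsilon_0$, we have $|u_{jk}(y)|\le d_0q_{jk}/2$ on all arcs and $a_i^*+a_i\le1$ at the marginal regions. We implement a plan by routing with
\begin{equation}\label{policy}
Q_{jk}(t)=q_{jk}+\frac{u_{jk}(y(t-))}{\max\{D_j(Y(t-)),d_0\}\,\max\{1,|y(t-)|/\epsilon_0\}} .
\end{equation}
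This matrix is stochastic and satisfies the hypotheses of Lemma~\ref{lem:drop}. Our plans are finite-dimensional filters. Between jumps they obey a Lipschitz differential equation, so the closed loop is well defined. The \emph{cost} of a plan $y=(e,f,x,a)$ is
\[
\cost=\sup_{t\ge0}\E\Big[\dist(y(t),L)+|\rho(t)|+|y(t)|\,1(|y(t)|>\epsilon_0)+\max_i\sup_{t\le v\le t+1}\big(e^*_{ii}+e_{ii}(v)\big)^-\Big].
\]

\begin{proposition}\label{prop:impl}
If $y^*$ is connected, then $\Delta_N\le C\cost+Ce^{-cN}$ for every plan.
\end{proposition}

\begin{proposition}\label{prop:plan}
In case (a) of Theorem~\ref{thm:main} there is a plan with $\cost\le Ce^{-cN}$. In case (d), we have $n<\infty$, and there is a plan whose cost is at most a constant times the right side of \eqref{rate}.
\end{proposition}

These are proved in Appendices~\ref{app:impl} and~\ref{app:plan}. Both proofs use the map $R:H\to V$ defined by $\Pi R\xi=\xi$, $u(R\xi)=0$ and $a_i=e_{ii}$. The map $AR$ is the forward generator of a single car that follows $q$ and leaves queue $i$ at rate $\lambda_i$. This Markov chain is irreducible on the active stations, so
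\begin{equation}\label{decay}
|e^{tAR}\xi|\le Ce^{-ct}|\xi|,\qquad\xi\in H .
\end{equation}

\section{Conclusions}\label{sec:con}

The distance between the fluid bound and optimal routing is governed by the zeros of the fluid model, linearized on its optimal face. We have determined the order of this distance, and have identified when static routing attains it for a fully used fleet. Three questions remain.

\textbf{Disconnected optima.} We do not settle the case in which $\kappa\geq1$, some region is saturated, there is no unstable zero, and $y^*$ is disconnected. This requires both zero entries in $P$ and ties in \eqref{LP}. Parts of our analysis still apply and give $c\log N/N\le\Delta_N\le CN^{-1/2}$.

\textbf{Leading constants.} Our constants depend on the network and are not sharp. It would be useful to know the limit of $\Delta_N$ divided by its order.

\textbf{Other travel times.} The steady state of a static policy depends only on the mean travel times. Our policies use the fact that a short trip of duration at most $T$ has probability of order $T$. We expect other distributions to give other exponents.

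\appendix

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Fix a state-dependent policy in steady state, with gap $\delta$. We may assume $\delta\le N^{-1/2}$. By Lemma~\ref{lem:LP}, $\E\nu(Y)\le C\delta$. In particular $\E a_i\ge1-C\delta$ at saturated regions, and $\delta\ge c/N$ because $\nu(Y)\geq e_{ii}\ge a_i/N$.

For a chain, put $\zeta_j=\phi_j\Pi(Y-y^*)$ and $M_j=\phi_jM$. By \eqref{dyn}, \eqref{face} and $Ay^*=0$, a chain at $s$ satisfies
\begin{equation}\label{zs}
d\zeta_j=\big(s\zeta_j+\zeta_{j-1}+O(\nu(Y))\big)dt+dM_j,\qquad\zeta_{-1}=0 .
\end{equation}
For a chain of length $l$ at $\infty$, we have $\zeta_0=\sum_iv_ie_{ii}=O(\nu(Y))$. The drift of $\zeta_j$ is $\zeta_{j+1}+O(\nu(Y))$ for $j<l-1$, and the drift of $\zeta_{l-1}$ is bounded. Repeated integration gives, for $T\le1$,
\begin{equation}\label{taylor}
\zeta_0(T)=\Psi+Z+O(T^l+T\bar\nu),
\end{equation}
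where
\[
\Psi=\sum_{j<l}\zeta_j(0)\frac{T^j}{j!},\qquad
Z=\sum_{j<l}\int_0^T\frac{(T-t)^j}{j!}\,dM_j(t),\qquad
\bar\nu=\frac1T\int_0^T\nu(Y)\,dt .
\]

\subsection{The Head of a Chain Sees the Noise}

Consider a chain at $s$ with $\re s\ge0$, assuming connectivity if $s=0$, or a chain at $\infty$ with $l\ge2$. We claim that for deterministic $h$,
\begin{equation}\label{noise}
\E\Big|\int h\,dM_0\Big|^2\ge\frac cN\int|h|^2 .
\end{equation}
By stationarity, it suffices to find transitions of mean rate at least $cN$ that change $\phi_0$. For saturated $i$ and $P_{ij}>0$, the pickups from $i$ to $j$ have such a rate. So do the drop-offs from the road $(i,j)$ that are routed along active arcs, because inactive arcs carry mean flow $O(\delta)$.

For a chain at $\infty$ with $l\ge2$, Lemma~\ref{lem:steer}, applied to real and imaginary parts, shows that $v$ vanishes at the marginal regions. So $v_i\ne0$ for some saturated $i$, and pickups at $i$ change $\phi_0$.

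For a chain at $s$, suppose that none of these transitions changes $\phi_0$. Then $v_i=\alpha_{ij}=w_j$ whenever $i$ is saturated and $P_{ij}>0$. By \eqref{head}, $sv_i=\theta$, so after subtracting a constant we have $\theta=0$. The last equation in \eqref{head} now holds for all served $i$, which gives
\[
v_i=\sum_{j,k}\frac{P_{ij}q_{jk}v_k}{(1+s\tau_{ij})(1+s\sigma_{jk})}.
\]
If $s\ne0$, then $|1+s\tau_{ij}|>1$ and so $v=0$. If $s=0$, then $v$ is constant by irreducibility. In both cases $\phi_0$ is constant, a contradiction. This proves \eqref{noise}.

We use two elementary facts about a martingale integral $Z$. First, H\"older's inequality gives $\|Z\|_1\ge\|Z\|_2^3/\|Z\|_4^2$. In each application below, \eqref{noise} and \eqref{mom} bound $\|Z\|_2$ from below and $\|Z\|_4$ from above by the same order. So $\|Z\|_1$ has that order. Second, if $Z-Z'$ is known at time $0$, then $Z=Z'-\E[Z'\mid Y(0)]$, and so $\|Z\|_1\le2\|Z'\|_1$.

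\subsection{Parts (a) and (b)}

If $\re s>0$, then \eqref{zs} and the boundedness of $\zeta_0$ give
\[
\int_0^\infty e^{-st}dM_0=-\zeta_0(0)+O\Big(\int_0^\infty e^{-t\re s}\nu(Y)\,dt\Big).
\]
The left side has $L^1$ norm of order $N^{-1/2}$. Hence $cN^{-1/2}\le C\delta$, which proves (a).

Let $s$ be imaginary and $T$ large. Solving \eqref{zs} shows that
\[
\sum_{j<l}\int_0^Te^{s(T-t)}\frac{(T-t)^{l-1-j}}{(l-1-j)!}\,dM_j(t)
\]
equals $\zeta_{l-1}(T)+O(T^{l}\bar\nu)$ plus a quantity known at time $0$. The term $j=0$ dominates the sum, so its $L^1$ norm has order $N^{-1/2}T^{l-1/2}$. Since $\zeta_{l-1}$ is bounded,
\[
cN^{-1/2}T^{l-1/2}\le C+CT^l\delta .
\]
Taking $T=BN^{1/(2l-1)}$ with $B$ a large constant gives $\delta\ge cN^{-l/(2l-1)}$.

For a chain at $\infty$ with $l\ge2$, take $T=\epsilon N^{-1/(2l-1)}$. Then $NT\geq1$, and the term $j=0$ dominates $Z$ in \eqref{taylor}. Thus $c\sqrt{T/N}\le C(\delta+T^l)$. For a small constant $\epsilon$ this gives $\delta\ge cN^{-l/(2l-1)}$. The case $l=1$ follows from (c).

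\subsection{Part (c)}

Taking real parts, we may assume that the chain is real. We may also assume that $v_i>0$ for a saturated $i$. This was shown above for $l\ge2$, and for $l=1$ we choose $\phi_0=e_{ii}$.

Put $T=\delta^{1/l}$ and $\eta=BT^{l-1}$, with $B$ a large constant. Taking expectations in \eqref{taylor} gives $\E\Psi=O(T^l)$. Let $\tilde\Prob$ be the law with the same policy and initial distribution, but with the pickup rate at $i$ multiplied by $1+\eta$. Under $\tilde\Prob$, the process $M_0$ has drift $-\eta\lambda_iv_ia_i$, and the other $M_j$ have drift $O(\eta)$. The identity \eqref{taylor} holds path by path. Since $\zeta_0\ge0$ and $a_i\ge1-\nu(Y)$,
\[
0\le\tilde\E\zeta_0(T)\le CT^l+CT\,\tilde\E\bar\nu-\eta\lambda_iv_iT(1-\tilde\E\bar\nu)+C\eta T^2 .
\]
For $B$ large and then $N$ large, this implies $\tilde\E\bar\nu\ge cT^{l-1}$.

If $\Xi$ is the number of pickups at $i$ in $[0,T]$, the likelihood ratio is
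\[
\mathcal L=(1+\eta)^{\Xi}\exp\Big(-\eta N\lambda_i\int_0^Ta_i\,dt\Big).
\]
The exponential martingale of $\Xi$ gives
\[
\E\mathcal L^{2l}\le\exp\big(N\lambda_iT[(1+\eta)^{2l}-1-2l\eta]\big)\le\exp(CNT^{2l-1}).
\]
Since $\bar\nu$ is bounded and has mean at most $C\delta$, H\"older's inequality yields
\[
cT^{l-1}\le\E[\mathcal L\bar\nu]\le Ce^{CNT^{2l-1}}\delta^{1-1/(2l)}=Ce^{CNT^{2l-1}}T^{l-1/2}.
\]
As $T\le N^{-1/(2l)}$, we conclude that $NT^{2l-1}\ge c\log N$. Therefore $\delta=T^l\ge c(\log N/N)^{l/(2l-1)}$. \qed

\section{Proof of Proposition~\ref{prop:impl}}\label{app:impl}

\subsection{Proof of Lemma~\ref{lem:drop}}

By Freedman's inequality, it suffices to find $d_0$ such that $D_j(Y(t))\ge d_0$ whenever $\sup_{t-1\le v\le t}|M(v)-M(t-1)|\le d_0$. Suppose there is none. After shifting time, we get a sequence of sample paths on $[0,1]$ with $\sup|M|\to0$ and $D_j(Y(1))\to0$ for a fixed $j$ with $D_j(y^*)>0$.

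Along a subsequence, $Y$ converges weakly in $L^2$ and $\Pi Y$ converges uniformly. The limit $y$ takes values in $\Y$, is supported on active stations, and solves $\frac d{dt}\Pi y=Ay$. It inherits the linear inequalities $a_i\ge e_{ii}$ and $x_{lk}\ge q_{lk}D_l(y)/2$. Since $D_j(y(1))=0$ and $\dot f_{ij}\ge-\mu_{ij}f_{ij}$, the function $D_j(y)$ vanishes on $[0,1]$.

Whenever $D_j(y)$ vanishes identically, every served $i$ with $P_{ij}>0$ has $a_i=0$ almost everywhere, and hence $e_{ii}=0$. Then queue $i$ has no inflow. So the roads into it are empty, and $x_{li}=0$ for every $l$. This forces $D_l(y)=0$ for every active arc $(l,i)$. By irreducibility, repeating the argument shows that all stations are empty. This contradicts $y\in\Y$. \qed

\subsection{Correcting the Plan}

Run the policy \eqref{policy}. Put $\epsilon_N=\cost+e^{-cN}$, and assume $\cost\le1$, since otherwise there is nothing to prove. Let $\iota(t)\in L$ have $x$-coordinates $u(Y(t))-u(y(t))$ and all other coordinates zero. For almost every $t$, we have $|\iota|\le C|y|$, and $\iota=0$ unless $|y|>\epsilon_0$ or $D_j(Y)<d_0$ for some $j$ with $D_j(y^*)>0$. Hence $\E|\iota(t)|\le C\epsilon_N$ for $t\geq 1$.

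Define $\xi(t)\in H$ and $\hat Y(t)$ by
\[
\dot\xi=AR\xi+A\iota-\rho,\qquad\xi(0)=\Pi(Y(0)-y^*),\qquad \hat Y=y^*+y+\iota+R\xi .
\]
By \eqref{plan}, $\hat Y$ satisfies \eqref{dyn} with the same initial state and the same martingale as $Y$. Also $u(\hat Y)=u(Y)$. By \eqref{decay},
\[
\E\sup_{t\le v\le t+1}|\xi(v)|\le C\epsilon_N+Ce^{-ct}.
\]
Write $\hat e,\hat a$ for coordinates of $\hat Y$, and $e,a$ for those of $Y$. Put
\[
\Lambda(t)=\max_i\sup_{t\le v\le t+1}\hat e_{ii}(v)^-+\max_i(\hat a_i(t)-1)^+,
\]
with $\hat e=\hat a=0$ at negative times. The definition of the cost gives
\begin{equation}\label{small}
\E\Lambda(t)+\E\dist(\hat Y(t)-y^*,L)\le C\epsilon_N+Ce^{-ct}.
\end{equation}

The function $U$ vanishes on $L\cap\ker A$, since $y^*\pm b$ is feasible for all small $b$ in that space. Hence $|U(b)|\le C(\dist(b,L)+|Ab|)$ for $b\in V$. Apply this to $b=t^{-1}\int_0^t\E(\hat Y-y^*)\,dv$. Since $\E|\Pi\hat Y(t)|$ is bounded, \eqref{dyn} gives $Ab\to0$ as $t\to\infty$. Therefore
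\begin{equation}\label{hatreward}
\liminf_{t\to\infty}\frac1t\int_0^t\E U(\hat Y)\,dv\ge U^*-C\epsilon_N .
\end{equation}

\subsection{Comparing Pickups}

Let $J_i(t)=\int_0^t\lambda_i(\hat a_i-a_i)\,dv$, with $J_i=0$ at negative times. The difference $\hat Y-Y$ starts with no mass at any station. It solves the noiseless fluid equations with the static routing $q$. Solving these linear equations gives
\begin{equation}\label{conv}
\hat e_{kk}(t)-e_{kk}(t)=\sum_i\int_0^\infty g_{ik}(v)J_i(t-v)\,dv-J_k(t).
\end{equation}
Here $g_{ik}(v)\ge0$ is the density for a car that is picked up at $i$, and follows $q$, to join its next queue at $k$ after time $v$. Its integral is $(Pq)_{ik}$, so $\sum_iz_i\int_0^\infty g_{ik}=z_k$. Let $c_0>0$ be the minimum of $\sum_iz_i\int_1^\infty g_{ik}$ over served $k$. Choose $C_0\ge1/c_0$ with $C_0a_k^*\geq1$ for all served $k$. Define
\[
\Gamma(t)=C_0\int_{-1}^t(\Lambda(v)+\epsilon_N)\,dv\quad(t\ge-1),\qquad\Gamma(t)=0\quad(t<-1).
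\]

We claim that $J_k(t)<z_k\Gamma(t)$ for all served $k$ and all $t\ge0$. This holds at $t=0$. Suppose that it first fails at time $t$, in region $k$. Then \eqref{conv} gives
\begin{align*}
e_{kk}(t-)&\ge\hat e_{kk}(t-)+\sum_iz_i\int_0^\infty g_{ik}(v)\big(\Gamma(t)-\Gamma(t-v)\big)\,dv\\
&\ge\hat e_{kk}(t-)+c_0\big(\Gamma(t)-\Gamma(t-1)\big)>0 .
\end{align*}
The last step holds because $\Lambda(v)\ge\hat e_{kk}(t-)^-$ for $t-1<v<t$. Thus $a_k=1$ on an interval ending at $t$. On that interval, $\dot J_k=\lambda_k(\hat a_k-1)\le z_k\dot\Gamma$. So $J_k-z_k\Gamma$ cannot rise to zero at $t$, and the claim follows.

Finally, $\int_0^t(U(\hat Y)-U(Y))\,dv=\sum_{i,j}P_{ij}c_{ij}J_i(t)\le C\Gamma(t)$. Combining this with \eqref{small}, \eqref{hatreward} and Lemma~\ref{lem:markov} gives $\Delta_N\le C\epsilon_N$. \qed

\section{Proof of Proposition~\ref{prop:plan}}\label{app:plan}

All estimates in this appendix use only the bounds on the jumps and intensity of $M$. They therefore hold in the closed loop. We also use the following consequence of Markov's inequality:
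\begin{equation}\label{tail}
\|Z\|_p\le\epsilon/e\quad\Longrightarrow\quad\E\big[|Z|\,1(|Z|>\epsilon)\big]\le\epsilon e^{-p}.
\end{equation}

\subsection{An Ample Fleet}

Let $\kappa<1$. By Lemma~\ref{lem:LP}, $y^*$ is connected and $L=\{y\in V:a=0\}$. We check that $s\Pi-A$ maps $L$ onto $H$ whenever $\re s\ge0$. Given a right side in $H$, first solve for $f$.

If $s\ne0$, put $x_{jk}=q_{jk}D_j$, and solve for the empty roads and then for the queues. The total mass is automatically zero. If $s=0$, eliminating the empty roads prescribes the column sums of $x$, and \eqref{route} prescribes its row sums. These are consistent because the right side has mass zero. A solution exists because every arc leaving a drop-off region is active. We then choose $e_{11}$ to make the total mass zero.

Hautus's lemma \cite{Ha} says that if $[s-A_0,\ B_0]$ has full row rank for all $\re s\ge0$, then $A_0+B_0\Phi$ is stable for some $\Phi$. Apply it with state space $H$ and input space $L\cap\ker\Pi$. It gives $R':H\to L$ such that $\Pi R'=I$ and $AR'$ is stable. Use the plan
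\[
y(t)=R'\int_0^te^{(t-v)AR'}dM(v),\qquad\rho=0 .
\]
For $p=\epsilon N$ with $\epsilon\le1$, \eqref{mom} gives $\|y(t)\|_p\le C\sqrt\epsilon$. By \eqref{plan}, the same bound holds for the supremum of $|y|$ over any unit interval. Since every $e^*_{ii}$ is positive, \eqref{tail} with a small constant $\epsilon$ gives $\cost\le Ce^{-cN}$.

\subsection{A Family of Kernels}

Now consider case (d). By Kronecker's theorem \cite[Chapter XII]{Ga}, suitable bases make $s\Pi-A:L\to H$ block diagonal. The blocks are of four types:
\begin{enumerate}
\item $s-J$, with $J$ a Jordan block;
\item $sJ-I$, with $J$ a nilpotent Jordan block;
\item $(y_0,\dots,y_k)\mapsto(sy_{j-1}-y_j)_{1\le j\le k}$, with $k\ge0$;
\item transposes of type 3.
\end{enumerate}
Type 4 is never onto, so it is absent when there is no unstable zero. For the same reason, the eigenvalues in type 1 have nonpositive real part.

By induction along a chain, a chain at a finite $s$ is supported on the blocks of type 1 with eigenvalue $s$. A chain at $\infty$ is supported on the blocks of type 2. In each case the longest chain has the size of the largest such block. So $n<\infty$. Any queue $e_{ii}$ of a served region heads a positive chain of length one, so $1\le m\le n$.

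Invert the square blocks. Invert each block of type 3 under the constraint $\sum_j\binom kjy_j=0$, which gives a strictly proper inverse with poles at $-1$. We obtain a rational map $G(s):H\to L$ with these properties:
\begin{itemize}
\item $(s\Pi-A)G(s)=I$, and $G(s)=O(|s|^{n-1})$ at infinity;
\item $G$ has no poles with $\re s>0$, and its imaginary poles $i\omega$, $\omega\in\Omega$, have order at most $n$.
\end{itemize}
Averaging $G(s)$ with $\overline{G(\bar s)}$, we may assume that $G$ has real coefficients.

The map $G_0(s)=R(s-AR)^{-1}$ is a second right inverse. It has values in $V$, and it is stable and strictly proper by \eqref{decay}. For small $\eps>0$, put
\[
\Phi_\eps(s)=\frac1{(1+\eps s)^n}\prod_{\omega\in\Omega}\Big(\frac{s-i\omega}{s-i\omega+\eps}\Big)^n .
\]
Let $K_\eps(t)$ and $K^0_\eps(t)$ be the inverse Laplace transforms of
\[
\Phi_\eps G+(1-\Phi_\eps)G_0\qquad\text{and}\qquad(1-\Phi_\eps)G_0 .
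\]
Both transforms are stable and strictly proper. The first is a right inverse of $s\Pi-A$. Hence
\begin{equation}\label{kernel}
\Pi K_\eps(t)=I+\int_0^tAK_\eps(v)\,dv,\qquad (K_\eps(t)-K^0_\eps(t))H\subset L .
\end{equation}

The poles have bounded order and are of three kinds. For a pole $\pi$, write $\gamma=-\re\pi$. On a circle around $\pi$ whose radius is a small fixed multiple of $\gamma$, the two transforms are bounded by constant multiples of the following quantities.
\[
\begin{array}{c|c|c|c}
\pi&\gamma&\Phi_\eps G+(1-\Phi_\eps)G_0&(1-\Phi_\eps)G_0\\\hline
-1/\eps&1/\eps&\eps^{1-n}&\eps\\
i\omega-\eps&\eps&\eps^{-n}&1\\
\text{a stable pole of $G$ or $G_0$}&\asymp1&1&\eps
\end{array}
\]
Let $\psi_\eps(t)$ be the vector of all functions $\gamma^{1/2}(\gamma t)^je^{\pi t}$, where $\pi$ ranges over these poles and $j$ is less than a fixed bound on their orders. By partial fractions and Cauchy's estimate, $K_\eps$ is a linear combination of the entries of $\psi_\eps$ with coefficients $O(\eps^{1/2-n})$. The same holds for $K^0_\eps$ with coefficients $O(\eps^{1/2})$. The second statement gives $|\dot K^0_\eps(t)|\le C(\eps^{-1}e^{-t/2\eps}+\eps e^{-\eps t/2})$ and
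\begin{equation}\label{K0}
|K^0_\eps(t)|\le C,\qquad|\dot K^0_\eps(t)|\le C/t,\qquad\int_0^\infty|K^0_\eps|^2\le C\eps .
\end{equation}
Moreover, $\int|\psi_\eps|^2\le C$ and $\sup|\psi_\eps|\le C\eps^{-1/2}$. By the binomial formula, $\psi_\eps(t+v)=S_\eps(v)\psi_\eps(t)$ for matrices $S_\eps(v)$ that are bounded uniformly in $\eps$ and $v\ge0$.

\subsection{Absorbing the Noise}

A single kernel would lose a logarithmic factor. We therefore use several, and pass the noise to a slower kernel whenever a faster one is heavily loaded.

Put $p=\log N$, and let $\ell$ be the least integer with $2^\ell\ge p$. Let $B\geq1$ be a constant to be chosen, and set
\[
\eps_l=16^lBN^{-1/(2n-1)},\qquad0\le l\le\ell .
\]
Then $N\eps_l\ge1$ and $\eps_\ell\to0$. Until $B$ is fixed, the constants below do not depend on $B$, provided that $N$ is large in terms of $B$. Define
\[
\Theta_l(t)=\sqrt N\int_0^t\chi_l(v)\,\psi_{\eps_l}(t-v)\otimes dM(v),\qquad\chi_l=g_l\prod_{j<l}(1-g_j).
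\]
Here $g_\ell=1$, and $g_l(t)=\min\{1,(2-2^{-l}|\Theta_l(t-)|)^+\}$ for $l<\ell$. The $\chi_l$ are nonnegative and sum to one.

By \eqref{mom}, $\|\Theta_l(t)\|_{p'}\le Cp'$ for all $p'\ge2$. Taking $p'=5$ gives, for $l\ge1$,
\begin{equation}\label{gate}
\E\chi_l(t)\le\Prob(|\Theta_{l-1}(t-)|>2^{l-1})\le C2^{-5l}.
\end{equation}
For $l<\ell$ we also have $|\Theta_l(t)|\le C2^l$ on every path. To see this, let $t_0$ be the supremum of the times $v\le t$ with $|\Theta_l(v-)|\le2^{l+1}$. A jump at $t_0$ has size at most $C$. After $t_0$ we have $\chi_l=0$, so $\Theta_l$ evolves by the bounded matrices $S_{\eps_l}$. For the last level, $\|\Theta_\ell(t)\|_p\le Cp\le C2^\ell$.

Define
\[
y^1(t)=\sum_l\int_0^t\chi_l(v)K_{\eps_l}(t-v)\,dM(v),
\]
and define $y^0$ in the same way with $K^0$ in place of $K$. By \eqref{kernel}, $y^1$ satisfies \eqref{plan} with $\rho=0$, and $y^1-y^0\in L$. The bounds on the coefficients of $K_\eps$ give
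\begin{equation}\label{amp}
\|y^1(t)\|_p\le CN^{-1/2}\sum_l\eps_l^{1/2-n}2^l\le CB^{-1/2}.
\end{equation}
By convexity, \eqref{K0} and \eqref{gate},
\begin{equation}\label{mean}
\E|y^0(t)|^2\le\frac CN\sum_l2^{-5l}\eps_l\le CB\,N^{-2n/(2n-1)} .
\end{equation}

Let $X(t)$ be the vector of queue coordinates of $y^1(t)$, which are also those of $y^0(t)$. Set $X$ and $K^0_\eps$ to zero at negative times. By \eqref{K0}, $|K^0_\eps(v)-K^0_\eps(v-h)|\le C\min(1,h/v)$ for $v,h>0$, uniformly in $\eps$. The same bound holds for convex combinations of these kernels. So \eqref{mom} gives
\begin{equation}\label{incr}
\|X(t)-X(t-h)\|_p\le C\big(\sqrt{ph/N}+p/N\big),\qquad h>0.
\end{equation}

\subsection{Keeping the Queues Nonnegative}

By Lemma~\ref{lem:steer}, there is a sequence $b_1,\dots,b_m$ as in \eqref{steer} such that every active queue coordinate of $Ab_1$ is at least one. Put $b_0=RAb_1$, so that $\Pi b_0=Ab_1$. Set $T=B(p/N)^{1/(2m-1)}$, which is at least $p/N$. Define a moving average of $|X|$ by
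\[
\beta(t)=\int_0^\infty\frac{v^{m-1}e^{-v}}{(m-1)!}\,|X(t-Tv)|\,dv .
\]
It solves $(1+T\frac d{dt})^m\beta=|X|$ with zero initial data. Each of $\beta(t)-|X(t)|$ and $T^j\beta^{(j)}(t)$, $1\le j\le m$, is the integral of $|X(t-Tv)|-|X(t)|$ against a fixed polynomial times $e^{-v}$. By \eqref{incr}, each has $L^p$ norm at most $C\sqrt{pT/N}$.

Our plan is
\[
y=y^1+\sum_{j=0}^mb_j\beta^{(j)},\qquad\rho=-Ab_0\,\beta .
\]
The relations $\Pi b_{j-1}=Ab_j$ and $\Pi b_m=0$ show that it satisfies \eqref{plan}. We bound the four terms of its cost.

Since $b_1,\dots,b_m\in L$, we have $\dist(y,L)+|\rho|\le C(|y^0|+\beta)$. By \eqref{mean}, the expectation of this is at most $C\sqrt B\,N^{-n/(2n-1)}$.

Next, $\|\beta(t)\|_p\le CB^{-1/2}$ by \eqref{amp}. For $1\le j\le m$,
\[
\|\beta^{(j)}(t)\|_p\le CT^{-m}\sqrt{pT/N}=CB^{1/2-m}.
\]
So $\|y(t)\|_p\le CB^{-1/2}$. Fix $B$ to make this at most $\epsilon_0/e$. By \eqref{tail}, the third term of the cost is at most $\epsilon_0/N$.

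Finally, every active queue coordinate of $y$ is at least $\beta-|X|$. So $\|\max_ie_{ii}(t)^-\|_p\le C\sqrt{pT/N}$ for each $t$. By \eqref{plan} and \eqref{mom}, the oscillation of $\Pi y$ on an interval of length $1/N$ has $L^p$ norm at most $Cp/N$. Cover a unit interval by $N$ such intervals. Since $N^{1/p}=e$,
\[
\E\max_i\sup_{t\le v\le t+1}e_{ii}(v)^-\le Ce\big(\sqrt{pT/N}+p/N\big)\le C\Big(\frac{\log N}N\Big)^{m/(2m-1)} .
\]
This completes the proof. \qed

\section{Miscellaneous Proofs}

\subsection{Proof of Lemma~\ref{lem:markov}}

Write $S=(E,F)$. Choose times along which the average reward tends to its upper limit, and along which the time averages of $\Prob(S(t)=S')$ and $\E[Q(t)1(S(t)=S')]$ converge for every state $S'$. Write the limits as $\pi(S')$ and $\pi(S')Q(S')$. The transition rates are affine in $Q$. So Dynkin's formula shows that $\pi$ is invariant for the state-dependent policy $Q(\cdot)$.

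Some recurrent class $\mathcal C$ of this policy earns at least the mean reward under $\pi$. Outside $\mathcal C$, redefine $Q_{jk}=1/r$. Under this uniform routing, one car can be moved from any station to any station that occurs in a recurrent state, while the other cars stay put. So every state leads to $\mathcal C$, which is now the only recurrent class. \qed

\subsection{Proof of Lemma~\ref{lem:LP}}

Suppose that a feasible solution has idle mass and $a_i<1$. Some of that mass can serve more rides from $i$ and return empty, which increases $U$. So an optimal solution with idle mass has $a=1$, and this requires $\kappa<1$.

If $\kappa<1$, the optimal solutions are the feasible ones with $a=1$. Take one with idle mass. Mix in a small proportion of the flows $x_{jk}=D_j\lambda_k/\sum_i\lambda_i$, and spread the remaining idle mass over all queues. This proves (a).

In steady state, $\E Y$ is feasible for \eqref{LP}. Write it as a convex combination of vertices of the feasible polytope. The nonoptimal vertices have total weight at most $C\delta$, and the affine function $\nu$ vanishes at the others. This proves (b). \qed

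\subsection{Proofs of Lemmas~\ref{lem:head} and~\ref{lem:steer}}

Let $\tilde L$ be defined like $L$, without the constraint on total mass. The functional $\phi(s\Pi-A)$ vanishes on $L$ exactly when it equals a constant $\theta$ times the total mass on $\tilde L$. The space $\tilde L$ is spanned by four kinds of vectors:
\begin{itemize}
\item transfers of flow between two active arcs leaving the same region;
\item a unit mass on an active full road $(i,j)$, with flow $\mu_{ij}$ on an active arc leaving $j$;
\item a unit mass on an active empty road;
\item a unit availability at a marginal region.
\end{itemize}
The first kind shows that $\phi$ has a common value $w_j$ at all stations entered by active arcs from $j$. The other kinds give \eqref{head}. This proves Lemma~\ref{lem:head}.

Put $W_0=\{0\}$ and $W_l=\{Ab:b\in L,\ \Pi b\in W_{l-1}\}$. Then $\St_l$ is the projection of $W_l$ onto the queues. A weight $\phi_0$ annihilates $W_l$ exactly when $\phi_0A$ vanishes on the kernel of the map $L\to H/W_{l-1}$ induced by $\Pi$. Equivalently, $\phi_0A=\phi_1\Pi$ on $L$ for some $\phi_1$ that annihilates $W_{l-1}$. Induction on $l$ gives the first claim of Lemma~\ref{lem:steer}. The claim about $m$ follows from Stiemke's theorem: a subspace contains a strictly positive vector if and only if no nonzero nonnegative vector is orthogonal to it. \qed

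\subsection{Proof of Theorem~\ref{thm:static}}

Under a static policy with a single recurrent class, the stationary law has product form \cite{BCMP}. There are $\alpha,\varrho_i\geq 0$ such that
\[
\Prob(E_{ii}\ge l)=\varrho_i^l\,\frac{Z_{N-l}}{Z_N},\qquad\sum_kZ_kx^k=e^{\alpha x}\prod_i(1-\varrho_ix)^{-1}.
\]
The sequence $Z_k$ is log-concave, being a convolution of log-concave sequences. The sequence $k!Z_k$ is log-convex, being the moment sequence of $\alpha+\sum_i\varrho_i\xi_i$ for independent standard exponential $\xi_i$. With $\bar a_i=\Prob(E_{ii}>0)$, these two facts give
\begin{equation}\label{geom}
\bar a_i^{\,l}\prod_{j<l}(1-j/N)\le\Prob(E_{ii}\ge l)\le\bar a_i^{\,l}.
\end{equation}

For the upper bounds, mix $y^*$ with a small proportion of a feasible solution that has $a>0$ and $x_{jk}=D_j\lambda_k/\sum_i\lambda_i$. Call the result $y$, and route by $Q_{jk}=x_{jk}/D_j(y)$. Then $PQ$ is positive, so there is a single recurrent class. The traffic equations give $\bar a=\gamma a$ for some $\gamma>0$. The reward is $\gamma U(y)$, and the mean mass on the roads is at most $\gamma$. If $\gamma<1$, then \eqref{geom} yields
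\[
1-\gamma\le\frac1N\sum_i\E E_{ii}\le\frac1N\sum_i\frac{\gamma a_i}{1-\gamma a_i}.
\]
Thus $1-\gamma\le\sqrt{r/N}$ always, and $1-\gamma\le C/N$ if no region is saturated. Letting $y\to y^*$ gives both upper bounds.

For the lower bounds, consider a policy with gap $\delta\le N^{-1/2}$. Its reward is at least $U^*/2$, so Lemma~\ref{lem:LP} gives
\begin{equation}\label{oneN}
C\delta\ge\frac1N\sum_i\E E_{ii}\ge\frac1N\sum_i\Prob(E_{ii}>0)\ge\frac cN .
\end{equation}
This holds for all state-dependent policies. If the policy is static and $i$ is saturated, then $\bar a_i\ge1-CN^{-1/2}$. By \eqref{geom}, $\Prob(E_{ii}\ge\sqrt N)\ge c$. The first inequality in \eqref{oneN} then gives $\delta\ge cN^{-1/2}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The upper bounds in (a) and (d) follow from Propositions~\ref{prop:impl} and~\ref{prop:plan}. Those in (b) and (c) follow from Theorem~\ref{thm:static}. The lower bound in (b) is \eqref{oneN}, and those in (c) and (d) are Proposition~\ref{prop:lower}.

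It remains to prove the lower bound in (a). Cars join queue 1 at rate at most $N\max_{i,j}\mu_{ij}$. Balancing the up- and down-crossings of each level in steady state gives
\[
\lambda_1\Prob(E_{11}=l+1)\le\max_{i,j}\mu_{ij}\;\Prob(E_{11}=l).
\]
Iterating and summing over $l\le N$ gives $\Prob(E_{11}=0)\ge e^{-CN}$. Since $a_1^*=1$, Lemma~\ref{lem:LP}(b) completes the proof. \qed

\end{document}
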